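\documentclass[draftclsnofoot]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remarks}{Remarks}
\newtheorem{example}{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Wm}{\mathsf{W}}
\newcommand{\DI}{I(X_0^T\to Y_0^T)}
\newcommand{\DIm}{I(X_0^{T-}\to Y_0^T)}

\begin{document}
\allowdisplaybreaks
\title{Directed Information, Instantaneous Feedback, and Duncan's Theorem in Continuous Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The relationship between continuous-time directed information and causal estimation is determined under arbitrary feedback. Weissman, Kim, and Permuter extended Duncan's theorem to channels with feedback under regularity assumptions, and their identity is known to fail for some inputs. It is shown here that, for every adapted input of finite power, the identity holds if and only if the directed information is finite. For the strictly causal directed information it always holds. The same is proved for the Poisson channel. These results rest on a structure theorem for general processes: a finite directed information exceeds its strictly causal version only by atoms, located at times that the output announces in advance. The outputs for which this excess vanishes for every input are characterized. Finally, directed information is shown to give the feedback capacity of a channel with stationary ergodic noise at every positive delay, without block ergodicity.
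\end{abstract}

\begin{IEEEkeywords}
Causal estimation, continuous time, directed information, Duncan's theorem, feedback capacity, Gaussian channel, Poisson channel, transfer entropy.
\end{IEEEkeywords}

\section{Introduction}

Massey's directed information $I(X^n\to Y^n)=\sum_{i=1}^n I(X^i;Y_i|Y^{i-1})$ takes over the role of mutual information when the input of a channel can react to its output \cite{Massey}. It gives the feedback capacity of large classes of discrete-time channels; see \cite{Kim} and the survey \cite{Survey}. Weissman, Kim, and Permuter \cite{WKP} carried the notion to continuous time by cutting the sample paths into segments and taking an infimum over the ways of cutting. For the Gaussian channel $dY_t=X_t\,dt+dB_t$ with feedback they obtained
\begin{equation}\label{eq:duncan}
\DI=\frac12\int_0^T E\bigl|X_t-E[X_t|Y_0^t]\bigr|^2\,dt,
\end{equation}
which extends the theorems of Duncan \cite{Duncan} and of Kadota, Zakai, and Ziv \cite{KZZ}. They assumed that, for $0<t<T$, the limit
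\begin{equation}\label{eq:it}
i_t:=\lim_{\delta\to0^+}\frac1\delta I(Y_t^{t+\delta};X_0^{t+\delta}|Y_0^t)
\end{equation}
exists, is continuous at $t$, and is uniform in a right neighborhood of $t$. They also gave a Poisson analogue, and a formula for feedback capacity valid for almost every delay.

Some assumption is needed in \eqref{eq:duncan}. Liu and Han \cite{LiuHan} observed that the instantaneous feedback $X_t=-Y_t$ makes the left side infinite and the right side zero. They recovered the identity for Lipschitz encoders by redefining directed information through Euler approximations. Newton \cite{Newton} proposed a strictly causal definition, in the spirit of transfer entropy \cite{Schreiber,Spinney,CooperEdgar}, and evaluated it for Gaussian diffusions. He also noted that the instantaneous part of \eqref{eq:it} can be infinite when two such diffusions share noise, and disappears when they do not; see also Ch\'etrite et al.\ \cite{Chetrite}. These works leave open for which inputs \eqref{eq:duncan} is true, and whether its two sides can be finite and different.

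This paper answers both questions, keeping the definitions of \cite{WKP}. The results are as follows.
\begin{itemize}
\item For general processes with $\DI<\infty$, we give an exact formula for the difference between $\DI$ and its strictly causal version $\DIm$. We characterize the processes $Y$ for which this difference vanishes for every such $X$. No Markov or semimartingale structure is assumed.
\item We prove that \eqref{eq:duncan} holds if and only if $\DI<\infty$. In that case the limit \eqref{eq:it} automatically exists for almost every $t$. With $\DIm$ on the left side, \eqref{eq:duncan} holds for every adapted input of finite power. The Poisson channel behaves in the same way.
\item We show that two statements of \cite{WKP} need to be amended because the directed information in them can be infinite, and we give the amended statements.
\item We prove that the capacity formula of \cite{WKP} holds at every positive delay and for every stationary ergodic noise.
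\end{itemize}

Section~\ref{sec:def} recalls the definitions and represents the quantities involved by a measure on pairs of times. Section~\ref{sec:structure} proves the structure theorems. Section~\ref{sec:estimation} applies them to causal estimation, and Section~\ref{sec:example} revisits the Poisson example of \cite{WKP}. Section~\ref{sec:capacity} treats feedback capacity, and Section~\ref{sec:conclusion} concludes.

\section{Definitions and a Representation of Directed Information}\label{sec:def}

Logarithms are natural, and path spaces carry their product $\sigma$-fields. Write $X_a^b=\{X_t:a\le t<b\}$ and
\[
\Xc_t=\sigma(X_0^t),\qquad \Yc_t=\sigma(Y_0^t),\qquad \Gc_t=\Xc_t\vee\Yc_t .
\]
These $\sigma$-fields are trivial for $t\le0$. They are left-continuous, that is, $\Xc_t=\bigvee_{s<t}\Xc_s$. We say that $\{\Yc_t\}$ \emph{jumps at $t$} under a given probability measure if some event of $\Yc_{t+}=\bigcap_{s>t}\Yc_s$ is not almost surely equal to an event of $\Yc_t$. This is a property of the filtration and not of the paths. For instance, the filtration of a Poisson process has no jumps.

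Conditional mutual information is understood in the general sense of \cite{Pinsker,Wyner}. We use its chain rule, and its continuity along increasing sequences of $\sigma$-fields in the first two arguments.

For a partition $\tv$ with points $0=t_0<\dots<t_n=T$, let
\[
I_\tv:=\sum_{i=1}^n I(\Xc_{t_i};\Yc_{t_i}|\Yc_{t_{i-1}}).
\]
Refining $\tv$ does not increase $I_\tv$ \cite[Prop.~1]{WKP}.

\begin{definition}[\cite{WKP}]
The directed information from $X_0^T$ to $Y_0^T$ is $\DI:=\inf_\tv I_\tv$. The quantity $I(X_0^{T-\delta}\to Y_0^T)$ is obtained by first delaying $X$ by $\delta$, which replaces $\Xc_{t_i}$ by $\Xc_{t_i-\delta}$. The strictly causal directed information is
\[
\DIm:=\lim_{\delta\to0^+}I(X_0^{T-\delta}\to Y_0^T).
\]
\end{definition}

Put $J(s,t):=I(\Xc_t;\Yc_t|\Gc_s)$ for $s<t$. The chain rule gives
\begin{equation}\label{eq:split}
I_\tv=L_\tv+J_\tv,\qquad
L_\tv:=\sum_i I(\Xc_{t_{i-1}};\Yc_{t_i}|\Yc_{t_{i-1}}),\qquad
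J_\tv:=\sum_i J(t_{i-1},t_i).
\end{equation}
This is the familiar splitting of discrete-time directed information into transfer entropy and instantaneous exchange \cite{AmblardMichel}. We use the notation $J_\tv$ for partitions of subintervals as well. The information exchanged at the single instant $t$ is the monotone limit
\[
j(t):=\lim_{\eps\to0^+}J(t,t+\eps).
\]

\begin{proposition}\label{prop:L}
For any pair of processes, refining $\tv$ does not decrease $L_\tv$. The limit $\DIm$ exists in $[0,\infty]$, and
\[
\DIm=\sup_\tv L_\tv\le\DI .
\]
\end{proposition}

\begin{IEEEproof}
For $s<u<t$,
\[
I(\Xc_s;\Yc_t|\Yc_s)=I(\Xc_s;\Yc_u|\Yc_s)+I(\Xc_s;\Yc_t|\Yc_u)
\le I(\Xc_s;\Yc_u|\Yc_s)+I(\Xc_u;\Yc_t|\Yc_u),
\]
which proves monotonicity. Common refinements and \eqref{eq:split} then give $\sup_\tv L_\tv\le\inf_\tv I_\tv$.

If the mesh of $\tv$ is at most $\delta$, then $\Xc_{t_i-\delta}\subset\Xc_{t_{i-1}}$. Hence $I(X_0^{T-\delta}\to Y_0^T)\le\sup_\tv L_\tv$. Conversely, fix a partition $\sv$. For each refinement $\tv$ of $\sv$, the chain rule gives
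\[
\sum_i I(\Xc_{t_i-\delta};\Yc_{t_i}|\Yc_{t_{i-1}})\ge\sum_k I(\Xc_{s_{k-1}-\delta};\Yc_{s_k}|\Yc_{s_{k-1}}).
\]
The right side is therefore a lower bound on $I(X_0^{T-\delta}\to Y_0^T)$. By left-continuity it tends to $L_\sv$ as $\delta\to0^+$.
\end{IEEEproof}

It remains to understand $J_\tv$. In the next lemma and in Theorem~\ref{th:atomic}, the filtrations $\{\Xc_t\}$ and $\{\Yc_t\}$ may be any left-continuous filtrations on an interval $[a,b]$. They need not be trivial at $a$.

\begin{lemma}\label{lem:measure}
Suppose that $I(\Xc_b;\Yc_b|\Yc_a)<\infty$. There is a Borel measure $\mu$ on $[a,b)^2$, of mass at most $I(\Xc_b;\Yc_b|\Yc_a)$, such that
\begin{equation}\label{eq:mu}
\mu\bigl([s,s')\times[t,t')\bigr)=I(\Xc_{s'};\Yc_{t'}|\Xc_s\vee\Yc_t).
\end{equation}
Let $\nu(A):=\mu\{(t,t):t\in A\}$. Then $\nu\{t\}=j(t)$. Moreover, $J_\tv\to\nu[s,s')$ along any sequence of partitions of $[s,s')\subset[a,b)$ whose mesh tends to zero.
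\end{lemma}

\begin{IEEEproof}
The function $F(s,t)=I(\Xc_s;\Yc_t|\Yc_a)$ is finite and jointly left-continuous. Two applications of the chain rule show that $F(s',t')-F(s',t)-F(s,t')+F(s,t)$ equals the right side of \eqref{eq:mu}, which lies in $[0,F(b,b)]$. Let $\mu$ be the Lebesgue--Stieltjes measure of $F$. Since $J(s,t)=\mu([s,t)^2)$, the other claims follow by dominated convergence.
\end{IEEEproof}

\section{Structure of the Directed Information in Continuous Time}\label{sec:structure}

\subsection{Finite Mutual Information}

The following theorem is the main step of the paper. It says that a finite amount of instantaneous information cannot be spread over a continuum of times.

\begin{theorem}\label{th:atomic}
If $I(\Xc_b;\Yc_b)<\infty$, then $\nu$ is purely atomic. Thus, as the mesh of a partition $\tv$ of $[a,b)$ tends to zero,
\[
J_\tv\to\sum_{a\le t<b}j(t).
\]
Furthermore, $j(t)=0$ unless both filtrations jump at $t$.
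\end{theorem}

By \eqref{eq:mu}, $I(X_0^T;Y_0^T)$ is the sum of $L_\tv$, of $J_\tv$, and of the sum $L_\tv$ with $X$ and $Y$ interchanged. Theorem~\ref{th:atomic} and Proposition~\ref{prop:L} therefore give the following refinement of the conservation law in \cite[Prop.~3]{WKP}. Whenever the left side is finite,
\begin{equation}\label{eq:conservation}
I(X_0^T;Y_0^T)=\DIm+I(Y_0^{T-}\to X_0^T)+\sum_{0\le t<T}j(t).
\end{equation}

To prove the theorem we keep the filtrations fixed and vary the joint law. We work on the product space with $\sigma$-field $\Xc_b\otimes\Yc_b$, placing each filtration on its own factor. Let $P$ be the joint law and $Q$ the product of its marginals, so that $D(P\|Q)<\infty$. Any probability measure $R$ with $D(R\|Q)<\infty$ satisfies
\begin{equation}\label{eq:IR}
I_R(\Xc_s;\Yc_t)=D_{\Xc_s\vee\Yc_t}(R\|Q)-D_{\Xc_s}(R\|Q)-D_{\Yc_t}(R\|Q),
\end{equation}
where the subscript on $D$ denotes restriction to a $\sigma$-field. Lemma~\ref{lem:measure} thus applies under $R$. It yields a measure $\nu_R$ whose total variation norm satisfies
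\begin{equation}\label{eq:mass}
\|\nu_R\|\le D(R\|Q).
\end{equation}
We need two lemmas. The first treats densities of finite rank, and the second shows that $R\mapsto\nu_R$ is nearly affine.

\begin{lemma}\label{lem:rank}
Suppose that $dR/dQ=\sum_{k=1}^r f_kg_k\ge c>0$, where each $f_k$ is bounded and $\Xc_b$-measurable and each $g_k$ is bounded and $\Yc_b$-measurable. Then $\nu_R$ is carried by a countable set of times at which both filtrations jump under $Q$.
\end{lemma}

\begin{IEEEproof}
Define the bounded $\mathbb R^r$-valued martingales $M_s=(E_Q[f_k|\Xc_s])_k$ and $N_t=(E_Q[g_k|\Yc_t])_k$. Since $Q$ is a product measure, the density of $R$ on $\Xc_s\vee\Yc_t$ is $z_{s,t}=M_s\cdot N_t\ge c$. Fix $s<t$ and put
\[
w=z_{t,s}\,z_{s,t}/z_{s,s}.
\]
Since $E_Q[z_{t,s}|\Xc_s\vee\Yc_t]=z_{s,s}$, we have $E_Qw=1$. Now $J_R(s,t)$ is the rectangular increment of \eqref{eq:IR} over $[s,t)^2$, in which the marginal terms cancel. Using $\log x\le x-1$, we obtain
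\begin{equation}\label{eq:chi}
J_R(s,t)=E_Q\Bigl[z_{t,t}\log\frac{z_{t,t}}{w}\Bigr]\le E_Q\Bigl[\frac{(z_{t,t}-w)^2}{w}\Bigr].
\end{equation}
With $M'=M_t-M_s$ and $N'=N_t-N_s$, expansion gives
\[
z_{t,t}-w=M'\cdot N'-\frac{(M'\cdot N_s)(M_s\cdot N')}{z_{s,s}}.
\]
The variables $w$ and $z_{s,s}$ are bounded away from zero, and $M'$ and $N'$ are independent under $Q$. So \eqref{eq:chi} implies, for a constant $K$ not depending on $s$ or $t$,
\[
J_R(s,t)\le K\,E_Q|M'|^2\,E_Q|N'|^2=K\,\alpha[s,t)\,\beta[s,t).
\]
Here $\alpha$ and $\beta$ are the finite measures determined by the left-continuous nondecreasing functions $E_Q|M_t|^2$ and $E_Q|N_t|^2$.

Sum this bound over a partition of $[s,s')$ and let the mesh tend to zero. The left side tends to $\nu_R[s,s')$. The right side tends to $K$ times the $(\alpha\times\beta)$-measure of the diagonal of $[s,s')^2$. By Fubini's theorem,
\[
\nu_R[s,s')\le K\sum_{s\le u<s'}\alpha\{u\}\beta\{u\}.
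\]
This inequality between finite measures extends from intervals to Borel sets. Finally, $\alpha\{u\}=E_Q|M_{u+}-M_u|^2$ is positive only if $\{\Xc_t\}$ jumps at $u$, and likewise for $\beta$.
\end{IEEEproof}

\begin{lemma}\label{lem:mix}
Let $R=(1-\lambda)R_0+\lambda R_1$, where $R_0$ and $R_1$ have finite relative entropy with respect to $Q$. Then
\[
\|\nu_R-(1-\lambda)\nu_{R_0}-\lambda\nu_{R_1}\|\le h_2(\lambda),
\]
where $h_2$ is the binary entropy function.
\end{lemma}

\begin{IEEEproof}
Adjoin a Bernoulli($\lambda$) variable $\Theta$ such that the conditional law given $\Theta$ is $R_\Theta$. Expanding $I(\Xc_t;\Yc_t,\Theta|\Gc_s)$ in two ways gives
\[
I(\Xc_t;\Yc_t|\Gc_s)-I(\Xc_t;\Yc_t|\Gc_s,\Theta)=I(\Xc_t;\Theta|\Gc_s)-I(\Xc_t;\Theta|\Gc_s\vee\Yc_t).
\]
Both terms on the right lie between $0$ and $I(\Gc_t;\Theta|\Gc_s)$. Hence
\[
\bigl|J_R(s,t)-(1-\lambda)J_{R_0}(s,t)-\lambda J_{R_1}(s,t)\bigr|\le H(\Theta|\Gc_s)-H(\Theta|\Gc_t).
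\]
The right side telescopes along partitions. By Lemma~\ref{lem:measure}, the signed measure $\sigma=\nu_R-(1-\lambda)\nu_{R_0}-\lambda\nu_{R_1}$ thus satisfies $|\sigma[s,t)|\le H(\Theta|\Gc_s)-H(\Theta|\Gc_t)$. Its total variation is the supremum of $\sum_i|\sigma[t_{i-1},t_i)|$ over partitions, which is at most $H(\Theta)$.
\end{IEEEproof}

We now compare two nearby laws by writing one measure as a mixture in two ways. This device is borrowed from the entropy continuity bounds of Alicki and Fannes \cite{AF} and Winter \cite{Winter}.

\begin{IEEEproof}[Proof of Theorem~\ref{th:atomic}]
Let $z=dP/dQ$. A product-measurable function is measurable with respect to countably many rectangles. So there are increasing finite $\sigma$-fields $\mathcal A_n\subset\Xc_b$ and $\mathcal B_n\subset\Yc_b$ such that
\[
z_n:=\Bigl(1-\frac1n\Bigr)E_Q[z|\mathcal A_n\vee\mathcal B_n]+\frac1n\longrightarrow z
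\]
almost surely and in $L^1(Q)$. Lemma~\ref{lem:rank} applies to the law $P_n$ with density $z_n$. It therefore suffices to prove that $\|\nu_P-\nu_{P_n}\|\to0$. Indeed, $\nu_P$ is then carried by the union of the countable sets supplied by that lemma, and each filtration has the same jumps under $P$ as under $Q$.

Let $\psi(x)=x\max(\log x,0)$. This function is convex and nondecreasing, $\psi(1)=0$, and $E_Q\psi(z)<\infty$. By Jensen's inequality,
\[
\psi(|z-z_n|)\le\psi(z)+\psi(z_n)\le\psi(z)+E_Q[\psi(z)|\mathcal A_n\vee\mathcal B_n].
\]
The right side is uniformly integrable, so $E_Q\psi(|z-z_n|)\to0$.

Put $\eps=\frac12E_Q|z-z_n|$, which we may assume positive. Let $R_+$ and $R_-$ be the probability measures with densities $(z-z_n)^+/\eps$ and $(z-z_n)^-/\eps$. Then
\[
\eps D(R_+\|Q)+\eps D(R_-\|Q)=E_Q\Bigl[|z-z_n|\log\frac{|z-z_n|}{\eps}\Bigr]\le E_Q\psi(|z-z_n|)+2\eps\log\frac1\eps,
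\]
and
\[
\frac{P+\eps R_-}{1+\eps}=\frac{P_n+\eps R_+}{1+\eps}.
\]
Apply Lemma~\ref{lem:mix} to both mixtures, and bound $\|\nu_{R_\pm}\|$ by \eqref{eq:mass}. This gives
\[
\|\nu_P-\nu_{P_n}\|\le E_Q\psi(|z-z_n|)+2\eps\log\frac1\eps+2(1+\eps)\,h_2\Bigl(\frac{\eps}{1+\eps}\Bigr),
\]
which tends to zero as $n\to\infty$.
\end{IEEEproof}

\subsection{Finite Directed Information}

Under feedback, the mutual information is often infinite while the directed information is finite. We reach this case by conditioning on the past of the output. In this subsection we assume that
\begin{itemize}
\item[(S)] the sample space is standard Borel, and each $\Xc_t$ and $\Yc_t$ is countably generated.
\end{itemize}
This holds for c\`adl\`ag processes on their canonical space. It also entails no loss of generality for jointly measurable processes with values in $\mathbb R^d$, or in any standard Borel space. Indeed, for such a process $\Xc_T$ lies in a countably generated $\sigma$-field, so $L^2(\Xc_T)$ is separable. Each $\Xc_q$ is then generated, up to null sets, by a real random variable $\xi_q$. The process equal to $\xi_t$ at rational $t$ and to $0$ elsewhere has the same filtration as $X$ up to null sets, by left-continuity. Substituting it for $X$, doing the same for $Y$ if necessary, and passing to the canonical space changes none of the quantities of Section~\ref{sec:def}.

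Let $P_a^\omega$ be a regular conditional probability given $\Yc_a$, and let $j_a^\omega(t)$ denote $j(t)$ computed under $P_a^\omega$.

\begin{theorem}\label{th:structure}
Suppose that $\DI<\infty$, and let $\sv=(s_0,\dots,s_n)$ be any partition with $I_\sv<\infty$. Then
\begin{equation}\label{eq:structure}
\DI=\DIm+\sum_{i=1}^n\int\sum_{s_{i-1}\le t<s_i}j_{s_{i-1}}^\omega(t)\;dP(\omega).
\end{equation}
For almost every $\omega$, the only times contributing to the inner sum are those at which both filtrations jump under $P_{s_{i-1}}^\omega$.
\end{theorem}

\begin{IEEEproof}
Let $[a,b)$ be a cell of $\sv$, and let a superscript $\omega$ indicate computation under $P_a^\omega$. Dobrushin's formula \cite{Pinsker} gives
\[
I(\Xc_s;\Yc_t|\Yc_a)=\int I^\omega(\Xc_s;\Yc_t)\,dP(\omega),\qquad s,t\in[a,b].
\]
In particular, $I^\omega(\Xc_b;\Yc_b)$ is integrable. Taking rectangular increments gives $J_\tv=\int J_\tv^\omega\,dP(\omega)$ for each partition $\tv$ of $[a,b)$. Also $J_\tv^\omega\le I^\omega(\Xc_b;\Yc_b)$ by Lemma~\ref{lem:measure}. Theorem~\ref{th:atomic} applies under $P_a^\omega$ for almost every $\omega$, so dominated convergence yields
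\begin{equation}\label{eq:cell}
\nu[a,b)=\lim_{\mathrm{mesh}(\tv)\to0}J_\tv=\int\sum_{a\le t<b}j_a^\omega(t)\,dP(\omega).
\end{equation}
Since $I_\tv$ and $L_\tv$ are monotone under refinement, there is a sequence of refinements of $\sv$, with mesh tending to zero, along which $I_\tv\to\DI$ and $L_\tv\to\DIm$. Passing to the limit in \eqref{eq:split} proves \eqref{eq:structure}. The last assertion is part of Theorem~\ref{th:atomic}.
\end{IEEEproof}

\begin{example}
The conditioning in \eqref{eq:structure} cannot be omitted. Let $\tau$ be uniform on $(0,1)$, let $\xi$ be an independent fair sign, and take $T=2$. Put
\[
X_t=\xi\,1_{\{t\ge\tau+1\}},\qquad Y_t=1_{\{t\ge\tau\}}+X_t .
\]
Neither filtration jumps under $P$, and $\DIm=0$ because $\Xc_t\subset\Yc_t$. Given $\Yc_1$, however, one bit is exchanged at the known time $\tau+1$. Theorem~\ref{th:structure} with $\sv=(0,1,2)$ gives $\DI=\log2$.
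\end{example}

\begin{definition}
The process $Y$ has \emph{no scheduled jumps} if, for every $a\in[0,T)$ and almost every $\omega$, the filtration $\{\Yc_t\}$ has no jump in $[a,T)$ under $P_a^\omega$.
\end{definition}

This property depends only on the law of $Y$.

\begin{theorem}\label{th:dichotomy}
The process $Y$ has no scheduled jumps if and only if, for every $X$ jointly distributed with it as in (S),
\begin{equation}\label{eq:dichotomy}
\DI=\DIm\qquad\text{or}\qquad\DI=\infty .
\end{equation}
In particular, \eqref{eq:dichotomy} holds whenever $Y$ is c\`adl\`ag and its law is absolutely continuous with respect to that of a L\'evy process.
\end{theorem}

\begin{IEEEproof}
If $Y$ has no scheduled jumps, then \eqref{eq:dichotomy} follows from Theorem~\ref{th:structure}.

The filtration of a L\'evy process has no jumps: its completion is right-continuous \cite[Th.~I.31]{Protter}, and $Y_t=Y_{t-}$ almost surely for each $t$. Given $\Yc_a$, such a process consists of a fixed past followed by a fresh L\'evy process. So it has no scheduled jumps. Absolute continuity of laws passes to almost every pair of conditional laws, and it preserves equality of events up to null sets. This proves the last assertion.

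For the converse, suppose that the defining property fails at $a$. Let $\Dc$ consist of $a$ and the rationals in $(a,T)$. For each $A$ in a countable algebra generating $\Yc_T$, fix $[0,1]$-valued versions $N_q=P(A|\Yc_q)$, $q\in\Dc$. Each $\Yc_q$ is countably generated and contains $\Yc_a$. Hence, for almost every $\omega$, all the $N_q$ are also versions of $P_a^\omega(A|\Yc_q)$.

Define $N_{t+}$ and $N_{t-}$ as the right and left upper limits along $\Dc$, with $N_{a-}=N_a$. By martingale convergence, they are versions of $P_a^\omega(A|\Yc_{t+})$ and $P_a^\omega(A|\Yc_t)$. So the filtration jumps at $t$ under $P_a^\omega$ exactly when $E_a^\omega(N_{t+}-N_{t-})^2>0$ for some $A$. This expectation is the jump at $t$ of the bounded nondecreasing function $q\mapsto E_a^\omega N_q^2$.

We can therefore fix $A$ and $\eps>0$ so that, with positive probability, this function has a jump larger than $\eps$. Let $\tau(\omega)\in[a,T)$ be the first such time, with $\tau=T$ if there is none. Then $\tau$ is $\Yc_a$-measurable. Put
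\[
\xi=1_{\{\tau<T,\ N_{\tau+}>N_{\tau-}\}},\qquad X_t=\xi\,1_{\{\tau<t\}}.
\]
Since $\Xc_t\subset\Yc_t$, we have $\DIm=0$. The process $X$ vanishes up to time $a$ and is determined by $(\tau,\xi)$. So the partition with points $0,a,T$ gives $\DI\le\log2$.

Under $P_a^\omega$, the time $\tau$ is almost surely the constant $t=\tau(\omega)$. If $t<T$, then $j_a^\omega(t)=H^\omega(\xi|\Yc_t)$. Were this zero, $\xi$ would be $\Yc_t$-measurable up to $P_a^\omega$-null sets, and
\[
E_a^\omega(N_{t+}-N_{t-})^+=E_a^\omega[\xi(N_{t+}-N_{t-})]=0.
\]
This is impossible, because $N_{t+}-N_{t-}$ has mean zero and is not almost surely zero. By \eqref{eq:structure}, $0=\DIm<\DI\le\log2$, so \eqref{eq:dichotomy} fails.
\end{IEEEproof}

\section{Causal Estimation under Arbitrary Feedback}\label{sec:estimation}

In this section $\{\Fc_t\}$ is a filtration satisfying the usual conditions, $Y_0=0$, and $\hat X_t=E[X_t|Y_0^t]$.

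\subsection{The Gaussian Channel}

\begin{theorem}\label{th:gauss}
Let $B$ be a standard $d$-dimensional $\{\Fc_t\}$-Brownian motion. Let $X$ be progressively measurable with $\int_0^TE|X_t|^2dt<\infty$, and let $dY_t=X_t\,dt+dB_t$. Put $m(t)=\frac12E|X_t-\hat X_t|^2$. Then:
\begin{enumerate}
\item $\DIm=\int_0^Tm(t)\,dt$.
\item $\DI=\int_0^Tm(t)\,dt$ if and only if $\DI<\infty$.
\item If $\DI<\infty$, then the limit $i_t$ in \eqref{eq:it} exists and equals $m(t)$ for almost every $t$.
\end{enumerate}
\end{theorem}

To establish \eqref{eq:duncan} it is thus enough to find one partition with a finite sum, however crude the bound. The two cases below use \eqref{eq:entropy} and \eqref{eq:side}, which appear in Section~\ref{sec:proof}.

\begin{remarks}\mbox{}
\begin{enumerate}
\item \emph{Feedback with positive delay.} Suppose that $\Xc_b\subset\Fc_a$ whenever $0<b-a\le\Delta$. By \eqref{eq:side} with $\mathcal H=\Xc_b$, every partition of mesh at most $\Delta$ has a finite sum. Hence \eqref{eq:duncan} holds with no continuity assumption.
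\item \emph{Instantaneous feedback over a noisy link.} Suppose that $X_t$ is a function of $V_0^t$ and of an $\Fc_0$-measurable random variable $U$. Here $V_0=0$ and $dV_t=K_t\,dt+dB'_t$, where $K$ is any progressively measurable process of finite power and $(B,B')$ is a standard $\{\Fc_t\}$-Brownian motion. Apply \eqref{eq:entropy} to the pair $(V,Y)$, with $\Wm$ the Wiener measure of the joint dimension:
\[
\DI\le I(U,V_0^T;Y_0^T)\le D(P_{U,V,Y}\|P_U\times\Wm)\le\frac12\int_0^TE\bigl[|K_t|^2+|X_t|^2\bigr]dt .
\]
Hence \eqref{eq:duncan} holds at zero delay, with no smoothness required of the encoder.
\end{enumerate}
\end{remarks}

If the limit \eqref{eq:it} is finite and uniform on all of $[0,T)$, then fine partitions have finite sums, and Theorem~\ref{th:gauss} gives the conclusion of \cite[Th.~2]{WKP}. The assumptions printed there are only local in $(0,T)$. The next example shows that they do not by themselves exclude the infinite case.

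\begin{example}
Let $d=1$ and $X_t=Y_{t/2}$. Picard iteration gives a unique adapted solution of the channel equation. It satisfies $\sup_{t\le T}|Y_t|\le e^T\sup_{t\le T}|B_t|$, so the power is finite. Clearly $m\equiv0$. For $0<\delta\le t$, the path $X_0^{t+\delta}$ is a function of $Y_0^t$. Hence $i_t=0$ for every $t>0$, and the convergence in \eqref{eq:it} is uniform away from the origin. Yet for every $t_1>0$, both $X_0^{t_1}$ and $Y_0^{t_1}$ determine $Y_{t_1/4}$, which has a density by \eqref{eq:entropy}. The first term of every $I_\tv$ is therefore infinite, and $\DI=\infty$.
\end{example}

\subsection{The Poisson Channel}

Here the estimation error is measured by the loss $\ell(x,\hat x)=x\log(x/\hat x)-x+\hat x$ of Atar and Weissman \cite{AW}. The next theorem replaces the regularity assumptions of \cite[Th.~4]{WKP} by a necessary and sufficient condition.

\begin{theorem}\label{th:poisson}
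Let $Y$ be an $\{\Fc_t\}$-adapted counting process with $\{\Fc_t\}$-predictable intensity $X$, where $\int_0^TE|X_t\log X_t|\,dt<\infty$. Then the three conclusions of Theorem~\ref{th:gauss} hold with $m(t)=E\,\ell(X_t,\hat X_t)$.
\end{theorem}

\subsection{A Common Proof}\label{sec:proof}

In the Gaussian case, let $\phi(x)=|x|^2/2$ and let $\Wm$ be Wiener measure. In the Poisson case, let $\phi(x)=x\log x-x+1$ and let $\Wm$ be the law of a unit-rate Poisson process. In both cases $\phi$ is nonnegative, continuous, and convex, $\int_0^TE\phi(X_t)\,dt<\infty$, and
\[
m(t)=E\phi(X_t)-E\phi(\hat X_t)\quad\text{for almost every }t.
\]
The only fact that we need from stochastic calculus is the following classical formula.

\begin{lemma}[{\cite[Chs.~7 and~19]{LS}, \cite[Chs.~III and~IV]{JS}}]\label{lem:entropy}
Let $0\le a<b\le T$, and let $H$ be an $\Fc_a$-measurable random variable with values in a standard Borel space. Put $\tilde Y_t=Y_t-Y_a$ and $u_t=E[X_t|H,\tilde Y_a^t]$. Then, with $\Wm$ started at time $a$,
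\begin{equation}\label{eq:entropy}
D(P_{H,\tilde Y_a^b}\|P_H\times\Wm)=\int_a^bE\phi(u_t)\,dt\le\int_a^bE\phi(X_t)\,dt .
\end{equation}
\end{lemma}

We recall how the formula arises. By the innovations theorem, a predictable version of $u$ is the drift, or the intensity, of $\tilde Y$ in the filtration generated by $H$ and $\tilde Y$. The joint law is absolutely continuous with respect to $P_H\times\Wm$, and its log-likelihood ratio is $P$-almost surely
\[
\int_a^bu_t\cdot d\tilde Y_t-\frac12\int_a^b|u_t|^2dt
\qquad\text{or}\qquad
\int_a^b\log u_t\,d\tilde Y_t-\int_a^b(u_t-1)\,dt ,
\]
respectively. Taking expectations gives the equality in \eqref{eq:entropy}, and the inequality is Jensen's.

\begin{IEEEproof}[Proof of Theorems~\ref{th:gauss} and~\ref{th:poisson}]
Let $\mathcal H\subset\Fc_a$ be countably generated up to null sets. Apply Lemma~\ref{lem:entropy} once with $H$ generating $\mathcal H\vee\Yc_a$ and once with $H$ generating $\Yc_a$, and subtract. Since $Y_a=Y_{a-}$ almost surely, the chain rule gives
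\begin{equation}\label{eq:side}
I(\mathcal H;\Yc_b|\Yc_a)=\int_a^b\Bigl(E\phi\bigl(E[X_t|\mathcal H\vee\Yc_t]\bigr)-E\phi(\hat X_t)\Bigr)dt<\infty .
\end{equation}
Let $m_a(t)$ denote the integrand when $\mathcal H=\Xc_a$. By Jensen's inequality, $m_a(t)$ is nondecreasing in $a$, and $0\le m_a(t)\le m(t)$.

The subspaces $L^2(\Xc_{t+})\ominus L^2(\Xc_t)$ of the separable space $L^2(\Xc_T)$ are mutually orthogonal. So $\{\Xc_t\}$ jumps at only countably many times. At all other times $X_t$, being $\Xc_{t+}$-measurable, is $\Xc_t$-measurable up to null sets. Hence, for almost every $t$, martingale convergence gives $E[X_t|\Xc_a\vee\Yc_t]\to X_t$ as $a\uparrow t$. By Fatou's lemma,
\begin{equation}\label{eq:ma}
m_a(t)\uparrow m(t)\quad\text{as }a\uparrow t,\text{ for almost every }t.
\end{equation}
Now $L_\tv=\sum_i\int_{t_{i-1}}^{t_i}m_{t_{i-1}}(t)\,dt$. This is at most $\int_0^Tm(t)\,dt$. By \eqref{eq:ma} and dominated convergence, it tends to that integral as the mesh tends to zero. Proposition~\ref{prop:L} gives the first part.

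By Lemma~\ref{lem:entropy}, the law of $Y$ is absolutely continuous with respect to the L\'evy law $\Wm$. After the reduction to (S), Theorem~\ref{th:dichotomy} and the first part give the second part.

For the third part, write
\[
I(Y_t^{t+\delta};X_0^{t+\delta}|Y_0^t)=\int_t^{t+\delta}m_t(s)\,ds+J(t,t+\delta).
\]
For every rational $q\in[0,t)$, the integrand lies between $m_q(s)$ and $m(s)$. By Lebesgue's differentiation theorem and \eqref{eq:ma}, the integral divided by $\delta$ tends to $m(t)$ for almost every $t$.

To handle the second term, let $[a,b)$ be a cell of a partition with a finite sum, and let $\mu$ be the measure of Lemma~\ref{lem:measure}. Since $Y$ has no scheduled jumps, \eqref{eq:cell} shows that $\mu$ gives no mass to the diagonal. So the measures
\[
\mu_k(A)=\mu\{(s,s'):s\in A,\ |s-s'|<1/k\}
\]
have masses tending to zero. For small $\delta$ we have $J(t,t+\delta)\le\mu_k[t,t+\delta)$. Hence, almost everywhere,
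\[
\limsup_{\delta\to0^+}\frac{J(t,t+\delta)}{\delta}\le\inf_k\mu_k'(t),
\]
where $\mu_k'$ is the density of the absolutely continuous part of $\mu_k$. Since $\int\mu_k'\le\|\mu_k\|\to0$, the right side vanishes almost everywhere.
\end{IEEEproof}

\section{Example: A Poisson Channel with Instantaneous Feedback}\label{sec:example}

Let $\Lambda$ be a positive, nonconstant random variable with finitely many values. Consider the stationary Poisson channel of \cite[Sec.~V]{WKP}, whose intensity is constant between output events and is replaced after each event by an independent copy of $\Lambda$. Let $\Gamma$ be exponential with rate $\Lambda$, conditionally on $\Lambda$. The directed information rate of this channel is stated in \cite[Prop.~4]{WKP} to be $I(\Lambda;\Gamma)/E[1/\Lambda]$. The channel in fact falls in the infinite case of Theorem~\ref{th:poisson}, and the stated expression is the strictly causal rate.

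\begin{proposition}
For this channel, $\DI=\infty$ for every $T>0$, whereas
\[
\lim_{T\to\infty}\frac1T\DIm=\frac{I(\Lambda;\Gamma)}{E[1/\Lambda]}.
\]
\end{proposition}

\begin{IEEEproof}
Fix $t_1>0$. With positive probability, the paths of $X$ and $Y$ have a common discontinuity in $(0,t_1)$. Under the product of the marginal laws this event is null, because $X$ has finitely many discontinuities there and $Y$ is almost surely continuous at each fixed time. So $I(X_0^{t_1};Y_0^{t_1})=\infty$, and every $I_\tv$ is infinite.

The renewal calculation in the proof of \cite[Prop.~4]{WKP}, which does not involve directed information, shows that
\[
\lim_{T\to\infty}\frac1T\int_0^TE\,\ell(X_t,\hat X_t)\,dt=\frac{I(\Lambda;\Gamma)}{E[1/\Lambda]}.
\]
The first part of Theorem~\ref{th:poisson} completes the proof.
\end{IEEEproof}

\section{Communication with Feedback at Every Positive Delay}\label{sec:capacity}

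Consider the channel $Y_t=g(X_t,Z_t)$ of \cite[Sec.~VI]{WKP}, with arbitrary alphabets and measurable $g$. Let $\theta_s$ denote the time shift by $s$. We assume that the noise $Z$ is stationary and ergodic, meaning that an event that is almost surely invariant under every $\theta_s$ has probability $0$ or $1$.

For $\Delta>0$, let $\mathcal S_\Delta$ be the class of inputs
\begin{equation}\label{eq:strategy}
X_t=f_t(U,Y_0^{t-\Delta}),
\end{equation}
where each $f_t$ is measurable and $U$ is finite-valued and independent of $Z$. The second argument is absent for $t\le\Delta$. A code of duration $T$ and rate $R$ consists of such an input, with $U$ uniform on $\lceil e^{RT}\rceil$ messages, and an estimate of $U$ based on $Y_0^T$. The capacity $C(\Delta)$ is the supremum of the rates at which the error probability can tend to zero as $T\to\infty$. Put
\[
c(T)=\sup_{\mathcal S_\Delta}\DI,\qquad C^I(\Delta)=\lim_{T\to\infty}\frac{c(T)}T .
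\]
It is shown in \cite[Th.~5]{WKP} that
\begin{equation}\label{eq:old}
\sup_{\Delta'>\Delta}C^I(\Delta')\le C(\Delta)\le C^I(\Delta).
\end{equation}
The proof of the lower bound uses block ergodicity, that is, ergodicity of each individual shift. This excludes, for example, periodic noise with a uniformly distributed phase.

\begin{theorem}\label{th:capacity}
For every stationary ergodic noise and every $\Delta>0$,
\[
C(\Delta)=C^I(\Delta)=\sup_{T>0}\frac{c(T)}T .
\]
\end{theorem}

\begin{remarks}
Let $\{G_t\}_{t\in\mathbb R}$ be a stationary Ornstein--Uhlenbeck process.
\begin{enumerate}
\item The gap in \eqref{eq:old} can be infinite. Take $Z_t=(G_t,G_{t-1})$, inputs $X_t=(X_t',X_t'')\in\mathbb R\times\{0,1\}$, and
\[
Y_t=\bigl(G_t,\ X_t''\,1_{\{X_t'=G_{t-1}\}}\bigr).
\]
At delay $1$, the encoder knows $G_{t-1}$ for $t>1$ by continuity. It thus has a noiseless channel, and $C(1)=\infty$. At delay $\Delta'>1$, the law of $G_{t-1}$ given $U$ and $\{G_s:s<t-\Delta'\}$ has no atoms. Then $Y_t=(G_t,0)$ almost surely for each $t$, and $C^I(\Delta')=0$ by Lemma~\ref{lem:message} below.
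\item The theorem does not extend to $\Delta=0$. The channel $Y_t=G_t$ has capacity zero, while the input $X_t=Y_{t-}$ has infinite directed information.
\item Ergodicity cannot be dropped. Let $Z_t\equiv Z_0$ be a fair bit, and let $Y_t=X_tZ_t$ with binary inputs. Then $C(\Delta)=0$ and $C^I(\Delta)=\infty$.
\end{enumerate}
\end{remarks}

The proof uses two lemmas. The first is due to \cite[Sec.~VI]{WKP}; we include a proof of the Markov relation on which it rests.

\begin{lemma}\label{lem:message}
Every input of the form \eqref{eq:strategy} satisfies $\DI=I(U;Y_0^T)$.
\end{lemma}

\begin{IEEEproof}
Let $0<b-a\le\Delta$, so that $\Xc_b\subset\sigma(U)\vee\Yc_a$. We claim that $U$ and $Z$ are conditionally independent given $\Xc_b\vee\Yc_a$.

For a countable set $\Dc\subset[0,b)$, let $V$ consist of the $X_t$ with $t\in\Dc$ and the $Y_t$ with $t\in\Dc\cap[0,a)$. A measurable function on a product space depends on countably many coordinates. So we can choose $\Dc$ such that every $P(U=u|\Xc_b,\Yc_a,Z)$ is a function of $(V,Z)$, and every $f_t$ with $t\in\Dc$ reads only coordinates in $\Dc$. Given $U=u$ and $Z=z$, the value of $V$ is the unique solution $(x,y)$ of
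\[
x_t=f_t(u,y_0^{t-\Delta})\quad(t\in\Dc),\qquad y_t=g(x_t,z_t)\quad(t\in\Dc\cap[0,a)).
\]
The first group of equations does not involve $z$, and the second does not involve $u$. Hence the conditional law of $U$ given $(V,Z)$ is its prior, restricted to the values $u$ that satisfy the first group and normalized. This law depends on $V$ alone, which proves the claim.

Since $\Yc_b\subset\Xc_b\vee\sigma(Z)$, it follows that
\[
I(U;\Yc_b|\Yc_a)=I(U,\Xc_b;\Yc_b|\Yc_a)=I(\Xc_b;\Yc_b|\Yc_a).
\]
Summing gives $I_\tv=I(U;Y_0^T)$ for every partition of mesh at most $\Delta$.
\end{IEEEproof}

The second lemma replaces block ergodicity by short random pauses between blocks. It is a variant of the random ergodic theorem \cite{Kakutani}. In discrete time, the corresponding difficulty is handled in \cite{Kim} by an ergodic decomposition.

\begin{lemma}\label{lem:sampling}
Let $T,\eps>0$, and let $h_1,\dots,h_r$ be bounded measurable functions of the noise path. There is a discrete law $\rho$ on $[T,T+\eps]$ with the following property. If $S_1=0$ and the increments $S_{i+1}-S_i$ are i.i.d.\ with law $\rho$ and independent of $Z$, then for each $k$,
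\[
\frac1n\sum_{i=1}^nh_k(\theta_{S_i}Z)\to Eh_k(Z)\quad\text{in }L^2.
\]
\end{lemma}

\begin{IEEEproof}
We may assume that $Eh_k(Z)=0$. The shifts act as isometries on $L^2(P_Z)$. For a nonempty countable set $\Dc\subset[T,T+\eps]$, let $\Pi_\Dc$ be the orthogonal projection onto the functions fixed by all $\theta_s$, $s\in\Dc$. Choose $\Dc$ to minimize $\sum_k\|\Pi_\Dc h_k\|^2$. The minimum is attained by the union of a minimizing sequence.

Adding a point to $\Dc$ cannot reduce any of these norms. So $\Pi_\Dc h_k$ is fixed by $\theta_s$ for every $s\in[T,T+\eps]$. Since $\theta_{T+s}=\theta_s\theta_T$, it is also fixed for $s\in[0,\eps]$, and hence for all $s\ge0$. By ergodicity it is constant, and its mean is zero. Thus $\Pi_\Dc h_k=0$.

Let $\rho$ be a law on $\Dc$ charging every point, and put $A=\sum_s\rho(s)\theta_s$. If $Ah=h$, then
\[
\sum_s\rho(s)\|\theta_sh-h\|^2=2\|h\|^2-2\langle Ah,h\rangle=0.
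\]
So the fixed space of the contraction $A$ is the range of $\Pi_\Dc$, and the mean ergodic theorem gives $\frac1n\sum_{l<n}A^lh_k\to0$. The covariance of $h_k(\theta_{S_i}Z)$ and $h_k(\theta_{S_{i+l}}Z)$ is $\langle h_k,A^lh_k\rangle$. The Ces\`aro means of these covariances tend to zero, and therefore so does the variance of the average.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the converse for Theorem~\ref{th:capacity}]
As in \cite{WKP}, Fano's inequality and Lemma~\ref{lem:message} show that a code with error probability $P_e$ satisfies $(1-P_e)RT\le c(T)+\log2$. Hence $C(\Delta)\le\liminf_{T\to\infty}c(T)/T$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of achievability for Theorem~\ref{th:capacity}]
Fix $T,\eps>0$, an input \eqref{eq:strategy} on $[0,T)$, and a finite quantization $V$ of $Y_0^T$. Then $V=v(U,Z)$ for a measurable function $v$. Let $p$ be the joint pmf of $(U,V)$. Apply Lemma~\ref{lem:sampling} to the finitely many functions $h_{u,w}(z)=1_{\{v(u,z)=w\}}$, and draw the times $S_1,\dots,S_n$.

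Let $R'<I(U;V)$. Independently of these times and of the noise, draw $\lceil e^{nR'}\rceil$ codewords of length $n$, with all entries i.i.d.\ copies of $U$. To send the codeword $(U_1,\dots,U_n)$, use
\[
X_{S_i+t}=f_t\bigl(U_i,Y_{S_i}^{S_i+t-\Delta}\bigr),\qquad0\le t<T,
\]
and send a fixed symbol between blocks. This scheme respects the delay $\Delta$ and takes time at most $n(T+\eps)$. Quantizing the $i$th output block gives $V_i=v(U_i,\theta_{S_i}Z)$.

Given the noise and the starting times, the indicators $1_{\{U_i=u,V_i=w\}}$ are independent, with means $P(U=u)\,h_{u,w}(\theta_{S_i}Z)$. By Chebyshev's inequality and Lemma~\ref{lem:sampling}, the empirical distribution of the pairs $(U_i,V_i)$ converges in probability to $p$. Every other codeword is independent of $(V_1,\dots,V_n)$. By the packing lemma \cite[Ch.~3]{EK}, which allows an arbitrary law for the received sequence, the probability that one of them is jointly typical with $(V_1,\dots,V_n)$ tends to zero for a small enough typicality parameter.

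Joint typicality decoding therefore has vanishing average error probability. For each $n$, some deterministic choice of codebook and starting times does at least as well. Hence $C(\Delta)\ge I(U;V)/(T+\eps)$. Take the supremum over quantizations and inputs, let $\eps\to0$, and use Lemma~\ref{lem:message}. This gives $C(\Delta)\ge\sup_Tc(T)/T$, which together with the converse proves the theorem.
\end{IEEEproof}

\section{Concluding Remarks}\label{sec:conclusion}

When the directed information of \cite{WKP} is finite, its instantaneous part consists of atoms at times scheduled by the output. Gaussian and Poisson outputs have no such times. For these channels the causal estimation loss always equals the strictly causal directed information, and the directed information itself either takes the same value or is infinite. We have verified finiteness for delayed feedback and for instantaneous feedback over a Gaussian link. Deciding it for other feedback laws requires only a bound on a single partition sum, and explicit criteria in terms of the encoder would be useful. The capacity formula of Theorem~\ref{th:capacity} remains a multiletter expression, and its evaluation for particular channels is a separate problem.

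\end{document}
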